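\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\cov}{\mathbf{cov}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yon}{\mathrm{y}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\DU}{\mathsf{DU}}
\newcommand{\SAG}{\mathsf{SAG}}
\newcommand{\trunc}[1]{\lVert #1\rVert}

\title[Homotopy canonicity for directed univalence]
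{Homotopy canonicity for directed univalence\\ and synthetic algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Synthetic developments of higher category theory and of algebraic geometry add axioms to homotopy type theory, and these axioms come without computation rules. We prove that Voevodsky's homotopy canonicity property survives in two such theories: every closed natural number is provably equal to a numeral. The first theory has a directed interval and \emph{directed univalent} universes. The second is \emph{synthetic algebraic geometry}, with its axioms of locality, duality, and Zariski local choice. Both results follow from a sconing argument in which closed terms are replaced by a nerve, taking values in simplicial spaces or in Zariski sheaves.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the computational content of the axioms used in synthetic mathematics. Simplicial type theory~\cite{RS} describes higher categories by means of a directed interval. Its counterpart of the univalence axiom is \emph{directed univalence}: there is a universe of spaces in which the arrows are the functions~\cite{WL,GWB,CRS}. Synthetic algebraic geometry~\cite{CCH}, following~\cite{Kock,Ble}, postulates a local ring on which all functions are polynomial, together with a local choice principle. In both cases the axioms can be used to define natural numbers, and evaluation gets stuck on them.

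Voevodsky conjectured that the univalence axiom is harmless in this respect: for each closed term $t$ of type $\Nat$, there should be a numeral and a closed proof that $t$ is equal to it. This property is called \emph{homotopy canonicity}. It is natural to ask whether the synthetic theories have it too. Constructive models of such theories are available~\cite{WL,CCH,CHoS}, and they assign a value to $t$. They do not show that the theory \emph{proves} that $t$ has this value. To our knowledge, this question was open for both theories.

Our main results, Theorems~\ref{thm:du} and~\ref{thm:sag}, answer it positively. They are stated for ordinary Martin-L\"of type theory with identity types, where univalence and all the other principles are postulates.

The proofs use the method of Coquand, Huber, and Sattler~\cite{CHS}. They attach to a type $A$ a proof-relevant computability predicate $A'$, which is a \emph{fibrant} family over an object $|A|$ of closed terms. An operation without computation rules is then shown to be computable by using the same operation in the model where the predicates live. We do this for directed univalence and for the axioms of algebraic geometry. Figure~\ref{fig} lists the main clauses.

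\begin{figure}[ht]
\begin{align*}
(\Pi_{x:A}B)'(f) &= \textstyle\prod_{a:|A|}\prod_{a':A'a} B'(a,a')(f\,a)\\
\U_n'(A) &= |A|\to\U_n\\
\Cov_n'(A,A')(w) &= \textstyle\cov_n\bigl(\sum_{a:|A|}A'a\bigr)\\
\II'(x) &= \textstyle\sum_{i:\Delta^1}(\xi\,i=x)\\
R'(x) &= \textstyle\sum_{r:\OO}(\xi\,r=x)
\end{align*}
\caption{The main computability predicates. The right-hand sides are read in simplicial spaces for $\Cov_n$ and $\II$, and in Zariski sheaves for $R$.}
\label{fig}
\end{figure}

The same argument gives some further results.
\begin{itemize}
\item The directed theory has the existence property: a closed proof of $\trunc A$ yields a closed term of $A$ (Theorem~\ref{thm:du}).
\item In synthetic algebraic geometry the existence property holds locally on $\operatorname{Spec}\ZZ$, and every closed element of the ring is provably an integer (Theorem~\ref{thm:sag}).
\item The results persist if we postulate homotopy pushouts, or further properties of the interval (Section~\ref{sec:ext}).
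\end{itemize}

Homotopy canonicity was proved by Shulman~\cite{Shu15} for $1$-truncated univalent type theory, and in~\cite{CHS} for cubical type theory. For homotopy type theory without further axioms, a proof was announced by Kapulkin and Sattler~\cite{KS} and another was given by Bocquet~\cite{Boc}. That theorem is the case of our construction where the site is trivial.

\subsection*{From closed terms to nerves}

Sconing along global sections does not suit the new axioms. If the computable points of the interval are just $0$ and $1$, a computability witness for an arrow in the universe consists of witnesses for its two ends. A witness for a function also contains a map between the two predicates. Directed univalence would therefore force the predicates to be trivial. Similarly, the computable elements of the ring should be the integers, but $\ZZ$ is not local.

We let $|A|$ be instead the presheaf of spaces of maps into $A$, from simplices in the first case and from affine schemes in the second. Gluing along nerves is familiar from normalization proofs~\cite{Fio,SA}. Two things have to be done here.

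First, the nerve must be a strict functor that preserves fibrations, although the syntax has no strict simplicial structure. We build it in Section~\ref{sec:nerve} from infinite contexts, by repeatedly adding variables of contractible type. The idea of freely extending partial elements of contractible types is taken from~\cite{Boc}. The result is a cosimplicial resolution in the sense of~\cite{DK}, formed in pro-objects (compare~\cite{BS}).

Second, the axioms must be computable. The nerve does not preserve dependent products or universes in general. We show that it preserves products over simplices and over affine schemes, and this settles the axioms of algebraic geometry. Directed univalence mentions arbitrary function types. We restate it as the initiality of a certain element, and we identify the relevant computable elements with the objects of a comma category.

\subsection*{Setting}

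We work in classical set theory with choice and an infinite sequence of inaccessible cardinals. The directed interval is a postulated type, as in~\cite{GWB,dJKL}. We do not treat the strict extension types of~\cite{RS} or the modalities of~\cite{GWB}. The universal property of the universe of spaces, which is expressed there with a modality, appears here as a rule.

\section{Type theories with postulates}

\subsection{The base theory}

By $\HoTT$ we mean intensional type theory with a unit type, dependent sums and products (all with $\eta$-rules), identity types, a type $\Nat$ of natural numbers, and a cumulative sequence of univalent universes $\U_n$, as in~\cite{Shu15}. The empty type and binary sums are defined from $\Nat$.

A \emph{postulate} is a closed constant that comes with no judgmental equations. We always postulate propositional truncation: for $A:\U_n$, a proposition $\trunc A:\U_n$ with a map $A\to\trunc A$ through which every map to a proposition factors. A \emph{theory} is $\HoTT$ with a countable sequence of postulates, where the type of each may mention the earlier ones.

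Fix a theory, and let $\T$ be its category of contexts. A \emph{fibration} is a map isomorphic to a projection $\Gamma.A\to\Gamma$. Let $\T_\infty$ be the $\infty$-category obtained by inverting the equivalences. We use the following standard facts (\cite{Kap} and \cite[Chapter~7]{Cis}).
\begin{itemize}
\item $\T_\infty$ is locally cartesian closed. Its slices, pullbacks, and dependent products are computed by fibrations, their pullbacks, and $\Pi$-types.
\item The components of $\Map(A,B)$ are the closed terms of $A\to B$ up to provable equality.
\item Call a functor between fibration categories \emph{exact} if it preserves the terminal object, fibrations, pullbacks of fibrations, and trivial fibrations. An exact functor preserves equivalences, and the induced functor of $\infty$-categories preserves finite limits.
\end{itemize}

\begin{lem}\label{lem:union}
The union of finitely many subtypes $A_1,\dots,A_r$ of a closed type is the colimit in $\T_\infty$ of the intersections $\bigcap_{i\in J}A_i$ for nonempty $J$.
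\end{lem}

\begin{proof}
For $r=0$, this says that the empty type is initial. For $r=2$, it suffices to prove, for propositions $P,Q$ and a type $X$, that
\[
(P\vee Q\to X)\longrightarrow(P\to X)\times_{(P\wedge Q\to X)}(Q\to X)
\]
is an equivalence. Each side $Y$ satisfies $Y\simeq(P\vee Q\to Y)$, so we may assume $P\vee Q$. The goal is a proposition, so we may assume $P$ or assume $Q$. Then both sides reduce to $X$. The general case follows by induction on $r$.
\end{proof}

\subsection{Directed univalence}

The theory $\DU$ starts with the following postulates.
\begin{itemize}
\item[(I)] There is a set $\II:\U_0$ with a partial order $\le$, a least element $0$, and a greatest element $1$, such that $0\neq1$ and $(x\le y)\vee(y\le x)$.
\end{itemize}
Let $D^n$ be the type of tuples $x_1\ge\dots\ge x_n$ in $\II$. We use the notions of~\cite{RS}.
\begin{itemize}
\item The type of \emph{arrows} is $\hom_A(a,b)=\sum_{p:\II\to A}(p\,0=a)\times(p\,1=b)$.
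\item An element $a$ is \emph{initial} if $\hom_A(a,b)$ is contractible for all $b$.
\item A type $A$ is \emph{Segal} if the restriction $A^{D^2}\to A^\II\times_AA^\II$ to composable pairs is an equivalence.
\item A family $B$ over $A$ is \emph{covariant} if, for all $p:\II\to A$, the evaluation $\prod_iB(p\,i)\to B(p\,0)$ is an equivalence. An arrow $p:\hom_A(a,b)$ then induces a function $\tr_p:B\,a\to B\,b$.
\end{itemize}
The remaining postulates are the following, for each $n$.
\begin{itemize}
\item[(D1)] There is a family of propositions $\Cov_n:\U_n\to\U_{n+1}$. We write $\Sp_n=\sum_{A:\U_n}\Cov_nA$.
\item[(D2)] The family over $\Sp_n$ given by the first projection is covariant.
\item[(D3)] Whenever $B:A\to\U_n$ is a \emph{closed} family with a closed proof of covariance, there is a constant of type $\prod_{a:A}\Cov_n(B\,a)$.
\item[(D4)] The type $\Sp_n$ is Segal.
\item[(D5)] For $A,B:\Sp_n$, the map $\tr:\hom_{\Sp_n}(A,B)\to(A\to B)$ is an equivalence.
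\end{itemize}
The premises of (D3) may use any postulates, including other instances of (D3). Since derivations are finite, all the postulates can be listed effectively in one sequence. From now on we omit the index $n$.

For a covariant family $B$, unfolding the definitions gives
\[
\hom_{\sum_AB}((a,u),(b,v))\simeq\textstyle\sum_{p:\hom_A(a,b)}(\tr_p\,u=v).
\]
For a type $A$, put $A\backslash\Sp=\sum_{B:\Sp}(A\to B)$. By (D2), the family $B\mapsto(A\to B)$ is covariant, with transport given by composition. Hence
\begin{equation}\label{eq:coslice}
\hom_{A\backslash\Sp}((B,f),(C,g))\simeq\textstyle\sum_{p:\hom_\Sp(B,C)}(\tr_p\circ f=g).
\end{equation}
When $(B,f)=(A,\id)$, the right-hand side is the fiber of $\tr$ over $g$. This proves the following reformulation.

\begin{lem}\label{lem:initial}
Given \textup{(I)}, \textup{(D1)}, and \textup{(D2)}, axiom \textup{(D5)} is equivalent to the statement that $(A,\id)$ is initial in $A\backslash\Sp$ for every $A:\Sp$.\qed
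\end{lem}

\subsection{Synthetic algebraic geometry}

The theory $\SAG$ postulates a commutative ring $R$, whose carrier is a set in $\U_0$. Write $\inv(x)$ for the proposition that $x$ is invertible. For a finite list $p$ of polynomials in $R[X_1,\dots,X_n]$, let $V(p)\subseteq R^n$ be its set of zeros. The axioms are as follows.
\begin{itemize}
\item[(Loc)] We have $0\ne1$, and $\inv(x+y)$ implies $\inv(x)\vee\inv(y)$.
\item[(Dual)] Every function $V(p)\to R$ is merely given by a polynomial. Every polynomial that vanishes on $V(p)$ lies in the ideal $(p)$.
\item[(Ch)] Let $T$ be a family of types over $V(p)$ with $\prod_x\trunc{T\,x}$. Then there merely exist polynomials $f_1,\dots,f_r$ with $1\in(p,f_1,\dots,f_r)$ and elements of $\prod_{x:V(p)}\inv(f_i(x))\to T\,x$ for each $i$.
\end{itemize}
The quantification over $n$ and $p$ is internal. These are the three axioms of~\cite{CCH}, with each finitely presented algebra replaced by a presentation. This changes nothing, since the conclusions are propositions.

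\section{Presheaf models and the nerve}\label{sec:nerve}

\subsection{Two standard models}

Let $\C$ be a countable category. We consider simplicial presheaves on $\C$ with the injective model structure, or with a left exact localization of it. Let $\PP$ be the category of fibrant objects. By~\cite{Shu19}, it is a model of $\HoTT$ with truncations and pushouts. We write $\yon$ for the Yoneda embedding.

In the first example, $\C$ is the simplex category and there is no localization. Thus $\PP$ presents simplicial spaces. The object $\Delta^1=\yon[1]$ satisfies (I), and the covariant families are the left fibrations. We use the following known theorem; see~\cite{KV} and~\cite{CRS}.

\begin{prop}\label{prop:sspace}
In simplicial spaces, each universe $\U_n$ has a family of propositions $\cov_n$ with the following properties. For every object $X$, a map $X\to\U_n$ factors through $\bS_n=\sum_{A:\U_n}\cov_nA$ exactly when it classifies a covariant family. Moreover, $\bS_n$ satisfies \textup{(D4)} and \textup{(D5)}.\qed
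\end{prop}

In the second example, $\C$ is opposite to the category of finitely presented rings, each with a chosen presentation. We localize at the Zariski covering sieves. Let $\OO=\yon(\ZZ[X])$, so that $\OO(B)=B$. The next statement is also known~\cite{Ble,CCH}.

\begin{prop}\label{prop:zar}
In Zariski sheaves, the ring $\OO$ satisfies \textup{(Loc)}, \textup{(Dual)}, and \textup{(Ch)}.
\end{prop}

\begin{proof}
The zero ring is covered by the empty family. If $x+y$ is invertible in $B$, then $B[1/x]$ and $B[1/y]$ cover $B$. This gives (Loc). At a stage $B$, a list $p$ is locally a list of polynomials over $B$, and then $V(p)$ is represented by $B'=B[X]/(p)$. Maps $\yon(B')\to\OO$ are the elements of $B'$, which gives (Dual). An effective epimorphism onto $\yon(B')$ has sections over a covering sieve, and such a sieve contains a finite cover by principal opens. This gives (Ch).
\end{proof}

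For the rest of this section and the next, we assume the following data.
\begin{itemize}
\item The category $\C$ has a terminal object $1$, and the representables are local objects.
\item We have a functor $D:\C\to\T_\infty$ whose values are closed \emph{sets}, with $D1$ contractible.
\item For each $W$ in $\T$, the presheaf $\Map(D-,W)$ is local.
\end{itemize}
The sets form an ordinary category inside $\T_\infty$. So $D$ is given by a term $Dg$ for each arrow $g$, functorially up to provable equality.

\subsection{Long contexts}

A \emph{long context} $\Theta$ is a set of typed variables given as a directed union of finite contexts. Types, terms, and equations in $\Theta$ are those that exist in some finite subcontext. A substitution $\Theta'\to\Theta$ assigns to each variable of $\Theta$ a term in $\Theta'$ of the corresponding type.

Suppose that $\Theta$ has a distinguished variable $x:Z$, with $Z$ closed. A finite subcontext $\Xi$ containing $x$ is \emph{trivial} if the projection $\Xi\to Z$ is an equivalence. We call $\Theta$ \emph{trivial} if every finite subcontext is contained in a trivial one. This property is preserved by adding variables of contractible type, and by unions of chains.

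We construct long contexts $\Theta^{c,n}$, strictly functorial in $(c,[n])\in\C\times\Delta$. Each will be trivial over a variable $x:Dc$ that is fixed by the simplicial operators. We write the action of $\C\times\Delta$ on terms on the right.

At the first step, $\Theta^{c,n}$ does not depend on $n$. Its variables are
\[
x_f:De\quad(f:c\to e),\qquad
p_{g,f}:Dg(x_f)=x_{gf}\quad(f:c\to e,\ g:e\to e').
\]
An arrow $h:d\to c$ acts by $x_f\cdot h=x_{fh}$ and $p_{g,f}\cdot h=p_{g,fh}$. The distinguished variable is $x=x_{\id}$. To see that this context is trivial, start from $x$ and add the pairs $(x_f,p_{f,\id})$ for $f\neq\id$. These range over singleton types. The type of each remaining $p_{g,f}$ is a proposition because $De'$ is a set, and it is inhabited because $D$ is a functor.

Given such a diagram $\Theta$ and $\Gamma$ in $\T$, let $N_\Theta\Gamma$ be the simplicial presheaf whose $n$-simplices at $c$ are the substitutions $\Theta^{c,n}\to\Gamma$. A \emph{boundary problem} consists of
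\begin{itemize}
\item a type $A$ that is provably contractible in a context $\Gamma$,
\item a simplex $\gamma:\Delta^n\to N_\Theta\Gamma(c)$,
\item a lift $u:\partial\Delta^n\to N_\Theta(\Gamma.A)(c)$ of its boundary.
\end{itemize}
For each boundary problem, each $f:d\to c$, and each surjection $s:[m]\to[n]$, we add to $\Theta^{d,m}$ a variable
\[
z_{f,s}:A[\gamma\cdot(f,s)].
\]
When $s$ is not surjective, we let $z_{f,s}$ denote the last component of $u(s)\cdot f$. We extend the action by $z_{f,s}\cdot(g,t)=z_{fg,st}$. For nonsurjective $s$ this equation already holds, since $u$ is a simplicial map. Hence the action is functorial. The new variables have contractible types, so the contexts remain trivial, and $z_{\id,\id}$ solves the problem.

We repeat this step $\omega$ times and take the union. Write $\Theta$ for the result and $N_0$ for $N_\Theta$.

\subsection{The nerve}

\begin{lem}\label{lem:exact}
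For each $c$, the functor $N_0(-)(c)$ is an exact functor from $\T$ to Kan complexes.
\end{lem}

\begin{proof}
We omit $c$ from the notation. The functor preserves finite limits, being degreewise a filtered colimit of representable functors. A boundary problem involves finitely many terms, so it appears at a finite step and is solved at the next. Hence trivial fibrations are sent to trivial Kan fibrations.

We show by induction on $n$ that $N_0(\Gamma.A)\to N_0\Gamma$ lifts against horns of dimension $n$, for all $\Gamma$ and $A$. Let $\gamma:\Delta^n\to N_0\Gamma$ have a lift $u$ over $\Lambda^n_k$.

We first solve the problem at the vertex $k$, up to an identification. Choose a trivial finite subcontext $\Xi^n$ of $\Theta^{c,n}$ in which $\gamma$ is defined. Choose a trivial finite subcontext $\Xi^0$ of $\Theta^{c,0}$ in which $u(k)$ is defined and on which the vertex $k$ induces a substitution $\kappa:\Xi^0\to\Xi^n$. This substitution lies over $Dc$, so it is an equivalence. There are therefore a term $v:A[\gamma]$ in $\Xi^n$ and a term $q_k:v[\kappa]=u(k)$ in $\Xi^0$.

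Now $(\gamma,v,u)$ is a map $\Lambda^n_k\to N_0(\Gamma.A.A)$, and $q_k$ lifts it to $N_0(\Gamma.A.A.\Id)$ at $k$. The horn is a cone with apex $k$, so it is obtained from this vertex by filling horns of dimension less than $n$. By the induction hypothesis, $q_k$ extends to a lift $q$ over $\Lambda^n_k$.

The projection $\Gamma.A.A.\Id\to\Gamma.A$ onto the first copy of $A$ is a trivial fibration. So $(u,q)$ extends to a lift of $(\gamma,v)$ over $\Delta^n$. Its first component is the required filler.
\end{proof}

The variable $x$ is a vertex $\xi_c$ of $N_0(Dc)(c)$.

\begin{lem}\label{lem:rep}
Evaluation at $\xi_c$ is an equivalence $\Map(Dc,W)\to N_0W(c)$.
\end{lem}

\begin{proof}
For a family $T$ over $Dc$, let $E(T)$ be its space of sections in $\T_\infty$. Let $F(T)$ be the fiber of $N_0(Dc.T)(c)$ over $\xi_c$. Both $E$ and $F$ preserve finite limits on the slice over $Dc$, and evaluation is a natural map $E\to F$.

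This map is surjective on components. Indeed, a vertex of $F(T)$ is a term $t:T\,x$ in a trivial finite context. That context is equivalent to $Dc$, so $t$ is provably equal to $s\,x$ for a closed section $s$. Since $F$ preserves path objects, the two vertices are connected.

Given closed sections $s,s'$, the induced map on path spaces is $E(T_1)\to F(T_1)$, where $T_1\,x=(s\,x=s'\,x)$. By induction on $k$, the map $E(T)\to F(T)$ is therefore $k$-connected for all $k$ and all $T$. The lemma is the case of a constant family.
\end{proof}

To obtain injective fibrations, we apply the cobar construction $G$, given by the Bousfield--Kan homotopy limits $GX(c)=\operatorname{holim}_{d\to c}X(d)$. It is a right Quillen functor from the projective to the injective model structure. For levelwise Kan $X$, the natural map $X\to GX$ is a levelwise equivalence (see~\cite[Section~8]{Shu19}).

Put $N=GN_0$. We regard $\xi_c$ as a map $\yon(c)\to N(Dc)$. The variables $p_{g,\id}$ make these maps natural in $c$ up to homotopy. No further coherence is needed, because their targets are $0$-truncated. By Lemma~\ref{lem:rep}, $NW$ is equivalent to $\Map(D-,W)$, so it is local. An injective fibration between local fibrant objects is a fibration of the localized model structure.

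Call a map $X\to NY$ \emph{universal} if it induces an equivalence $\Map(Y,W)\to\Map(X,NW)$ for all $W$. We have proved the following.

\begin{thm}\label{thm:nerve}
There is an exact functor $N:\T\to\PP$ with universal maps $\xi_c:\yon(c)\to N(Dc)$, natural in $c$.\qed
\end{thm}

The values of $N$ have at most the size of the continuum, so they are small for every universe of $\PP$.

\section{Sconing}

We now use the internal language of $\PP$. We write $|\Gamma|$ for $N\Gamma$, and $|A|$ for the family over $|\Gamma|$ given by $N(\Gamma.A)$. By exactness, $|-|$ preserves dependent sums and identity types up to equivalence. In particular, it preserves propositions and contractible types. Application gives a map $|\Pi_{x:A}B|\to\prod_{a:|A|}|B|\,a$, which we leave implicit.

\subsection{Contexts, types, and elements}

The \emph{sconing} $\T^*$ is the Artin gluing of $\T$ along $N$.
\begin{itemize}
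\item A context consists of $\Gamma$ in $\T$ and a family $\Gamma'$ over $|\Gamma|$ in $\PP$. We write $\tau\Gamma=\sum_{\rho:|\Gamma|}\Gamma'\rho$.
\item A type in this context consists of a type $A$ over $\Gamma$ and, over $\tau\Gamma$, a family $A'$ on $|A|$. We write $\tau A=\sum_{a:|A|}A'a$ for the family of \emph{computable elements}.
\item An element consists of a term $a$ of $A$ and, over $\tau\Gamma$, an element of $A'a$. The latter is a \emph{witness} for $a$.
\end{itemize}

We use Shulman's gluing theorem~\cite[Section~13]{Shu15}. It applies to a functor between models that preserves the terminal object, fibrations, their pullbacks, equivalences, and acyclic cofibrations, and that respects smallness. Our functor preserves acyclic cofibrations because they are split monomorphisms and equivalences.

\begin{thm}[Shulman]\label{thm:glue}
The sconing $\T^*$ is a model of the unit type, dependent sums and products, identity types, and univalent universes. The projection $\T^*\to\T$ preserves this structure strictly. Moreover:
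\begin{enumerate}
\item $\tau$ preserves the unit type, dependent sums, and identity types up to equivalence;
\item dependent products and universes are given by the first two lines of Figure~\ref{fig};
\item a map $f$ of $\T^*$ is an equivalence if and only if its projection to $\T$ and $\tau f$ are equivalences.\qed
\end{enumerate}
\end{thm}

We shall find witnesses for the postulates one after another. Once the earlier postulates have witnesses, the type of the next one has an interpretation in $\T^*$. We use the same notation for a type and for its interpretation.

\begin{lem}\label{lem:post}
Suppose that the type $\Phi$ of a postulate is a proposition. Suppose that, by the earlier postulates, it is equivalent to the statement that a map $f:A\to B$ in a context $\Gamma$ is an equivalence. If $\tau f$ is an equivalence, then the postulate has a witness.
\end{lem}

\begin{proof}
The projection of $f$ is an equivalence, since the postulate is available in $\T$. By Theorem~\ref{thm:glue}(3), $\Phi$ has an element $(b,b')$ in $\T^*$. As $|\Phi|$ is a proposition, we can transport $b'$ from $b$ to the postulated constant.
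\end{proof}

The lemma covers the statement that a proposition $P$ holds, by using the map $P\to1$. It covers the statements that a type is a proposition or a set, by using diagonals.

\subsection{Type formers}

\subsubsection*{Natural numbers}
As in~\cite{CHS}, $\Nat'$ is the inductive family over $|\Nat|$ generated by zero and successor. Explicitly, $\Nat'\,t=\sum_{k:\Nat}P_k\,t$, where
\[
P_0\,t=(0=t),\qquad P_{k+1}\,t=\textstyle\sum_{s:|\Nat|}P_k\,s\times(\mathsf{succ}\,s=t).
\]
The witness for zero is $(0,\mathsf{refl})$. The successor sends a witness $(k,w)$ for $s$ to $(k+1,(s,w,\mathsf{refl}))$. The eliminator is defined by recursion on $k$ and path induction, and it satisfies both computation rules judgmentally. Each $\sum_tP_k\,t$ is contractible. Hence $\tau\Nat\simeq\Nat$, and the projection to $|\Nat|$ sends $k$ to the $k$th numeral.

Thus $\tau(\Gamma.\Nat)$ is a countable coproduct of copies of $\tau\Gamma$. The value of $\tau$ on a family indexed by $\Nat$ can therefore be computed one numeral at a time. In particular, $\tau$ preserves the empty type and binary sums.

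\subsubsection*{Propositional truncation}
We let $\trunc A'$ be the constant family $\trunc{\tau A}$. The type $|\trunc A|$ is a proposition that receives a map from $\tau A$. Hence
\[
\tau\trunc A=|\trunc A|\times\trunc{\tau A}\simeq\trunc{\tau A}.
\]
By Lemma~\ref{lem:post}, the postulate that $\trunc A$ is a proposition has a witness. The witness for $A\to\trunc A$ is the map $\tau A\to\trunc{\tau A}$.

For the eliminator, let $f:A\to P$ be a map to a proposition in $\T^*$. Both $|P|$ and $\tau P$ are propositions, so $P'$ is a family of propositions. An element of $\tau A$ gives an element of $\tau P$, and by transport an element of $P'z$ for every $z:|P|$. Hence $\trunc{\tau A}$ implies $P'z$, which is the required witness.

\subsection{Dense types}

Let $Z$ be a type of $\T^*$ in a context $\Gamma$. We call $Z$ \emph{dense} if, for every family $T$ over $\Gamma.Z$ in $\T$, the map
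\begin{equation}\label{eq:ev}
|\Pi_{z:Z}T|\longrightarrow\textstyle\prod_{(z,z'):\tau Z}|T|\,z
\end{equation}
is an equivalence over $\tau\Gamma$. For a family $T$ of $\T^*$, the formula for dependent products exhibits the comparison map $\tau(\Pi_ZT)\to\prod_{\tau Z}\tau T$ as a pullback of~\eqref{eq:ev}. So \emph{$\tau$ preserves products over dense types}.

A point $\gamma:\yon(c)\to\tau\Gamma$ projects to a point of $N\Gamma(c)$, that is, to a map $Dc\to\Gamma$. Form the homotopy pullbacks
\[
X_\gamma=\yon(c)\times_{\tau\Gamma}\tau(\Gamma.Z),\qquad Y_\gamma=Dc\times_\Gamma\Gamma.Z.
\]
The map $\xi_c$ and the projection $\tau(\Gamma.Z)\to N(\Gamma.Z)$ induce a map $X_\gamma\to NY_\gamma$.

\begin{lem}\label{lem:dense}
If $X_\gamma\to NY_\gamma$ is universal for all $c$ and $\gamma$, then $Z$ is dense.
\end{lem}

\begin{proof}
It suffices to evaluate~\eqref{eq:ev} at each $c$ and to compare the fibers over each $\gamma$. By Theorem~\ref{thm:nerve}, the fiber of the source is
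\[
\Map_{/\Gamma}(Dc,\Gamma.\Pi_ZT)\simeq\Map_{/\Gamma.Z}(Y_\gamma,\Gamma.Z.T).
\]
The fiber of the target is $\Map_{/N(\Gamma.Z)}(X_\gamma,N(\Gamma.Z.T))$. The map between them applies $N$ and restricts along $X_\gamma\to NY_\gamma$. It is an equivalence by universality, used for $W=\Gamma.Z$ and $W=\Gamma.Z.T$.
\end{proof}

\subsection{Main result}

\begin{thm}[Sconing]\label{thm:scone}
Suppose that every postulate of the theory has a witness. Let $A$ be a closed type.
\begin{enumerate}
\item Every closed term of $A$ lies, up to provable equality, in the image of $\tau A(1)\to NA(1)\simeq\Map(1,A)$.
\item If $\trunc A$ has a closed term, then $\tau A\to1$ is an effective epimorphism.
\item If every global natural number of $\PP$ is a numeral, then the theory satisfies homotopy canonicity.
\end{enumerate}
\end{thm}

\begin{proof}
The sconing is a model of the theory, and the projection preserves the postulated constants. By initiality of $\T$, the projection has a section. Hence every closed term has a witness, which gives (1). Applying (1) to $\trunc A$ gives (2), since $\tau\trunc A\simeq\trunc{\tau A}$. Applying (1) to $\Nat$ gives (3), since $\tau\Nat\simeq\Nat$.
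\end{proof}

\section{Homotopy canonicity for directed univalence}

In this section the theory is $\DU$ and $\PP$ presents simplicial spaces. We set $D[n]=D^n$. A monotone map $\alpha:[m]\to[n]$ sends $x:D^m$ to the tuple whose $j$th entry is $x_i$, for the least $i$ with $\alpha(i)\geq j$. Here $x_0=1$, and the entry is $0$ if there is no such $i$. The assumptions of Section~\ref{sec:nerve} hold, since there is no localization.

\subsection{The interval}

Let $\II'$ be the family of homotopy fibers of $\xi=\xi_{[1]}:\Delta^1\to|\II|$, so that $\tau\II\simeq\Delta^1$. By naturality, $\xi$ preserves the endpoints, which gives witnesses for $0$ and $1$. It is monotone, as $\xi_{[2]}$ shows.

For computable $x,y$ corresponding to $i,j:\Delta^1$, let $(x\le y)'$ be the constant family $i\le j$. By monotonicity, $\tau(x\le y)\simeq(i\le j)$. Since $\tau$ preserves identity types, finite sums, and truncations, it sends each axiom in (I) to the same axiom for $\Delta^1$. Lemma~\ref{lem:post} provides the witnesses.

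Let $\varphi(x_1,\dots,x_r)$ be built from inequalities between the $x_i$, $0$, and $1$ by finite conjunctions and disjunctions. It defines a subtype $D_\varphi$ of $\II^r$ and a simplicial subset $K_\varphi$ of $(\Delta^1)^r$. We have $\tau D_\varphi\simeq K_\varphi$.

\begin{lem}\label{lem:shapes}
The projection $K_\varphi\to ND_\varphi$ is universal. Consequently, each $D^n$ is dense in every context of $\T^*$.
\end{lem}

\begin{proof}
Each nondegenerate simplex of $(\Delta^1)^r$ is defined by a conjunction of inequalities. So every simplicial subset is of the form $K_\varphi$. The topos of simplicial sets classifies the theory (I), with generic model $\Delta^1$~\cite[Section~VIII.8]{MM}. Hence $K_\varphi\subseteq K_\psi$ implies that $D_\varphi\subseteq D_\psi$ is provable. Therefore $D_\varphi$ depends only on $K_\varphi$, and this assignment preserves finite unions and intersections.

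We argue by induction on the number of nondegenerate simplices of $K=K_\varphi$. If $K$ is empty, then $K$ and $D_\varphi$ are both initial. If $K$ is a $j$-simplex with its faces, the map is $\xi_{[j]}$, which is universal.

Otherwise $K=K_1\cup K_2$ for two proper simplicial subsets. Then $K$ is the homotopy pushout of $K_1$ and $K_2$ over their intersection. By Lemma~\ref{lem:union}, $D_\varphi$ is the corresponding pushout in $\T_\infty$. So $\Map(D_\varphi,W)\to\Map(K,NW)$ is a map of pullbacks, and it is an equivalence at the three corners by induction.

For $Z=D^n$ and $c=[m]$, the map of Lemma~\ref{lem:dense} is $\Delta^m\times\Delta^n\to N(D^m\times D^n)$. It has the form just considered.
\end{proof}

The lemma applies in particular to contexts with $\Gamma'=1$. So both $\tau$ and $|-|$ take products over $D^n$ to products over $\Delta^n$. They therefore commute with the formation of $\hom$-types, and with the maps that define Segal types and covariant families.

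\subsection{The universe of spaces}

We define $\Cov'(A,A')$ as the constant family $\cov(\tau A)$, using Proposition~\ref{prop:sspace}. Then $\tau(\Cov\,A)=|\Cov\,A|\times\cov(\tau A)$ is a proposition, so (D1) has a witness.

By univalence in $\PP$, families over $|A|$ correspond to maps into $|A|$. Hence
\begin{equation}\label{eq:tauS}
\tau\Sp\simeq\textstyle\sum_{A:|\Sp|}\sum_{Q:\bS}(Q\to|A|),
\end{equation}
where $Q$ is the type of computable elements of $A$.

\begin{lem}
The postulates \textup{(D2)}, \textup{(D3)}, and \textup{(D4)} have witnesses.
\end{lem}

\begin{proof}
Under~\eqref{eq:tauS}, $\tau$ sends the family of (D2) to the family $Q$. This family is pulled back from $\bS$, so it is covariant, and Lemma~\ref{lem:post} applies.

For (D3), let $B$ be a closed covariant family over $A$ in $\T^*$. Then $\tau B$ is a covariant family over the object $\tau A$ of $\PP$. By Proposition~\ref{prop:sspace}, it satisfies $\cov$ at every point of $\tau A$. This is exactly a witness for the constant.

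Next apply $|-|$ to the postulates (D2) and (D4) of $\T$. We find that $|\Sp|$ is Segal and that $A\mapsto|A|$ is a covariant family over it. By Proposition~\ref{prop:sspace}, this family defines a map $|\Sp|\to\bS$. Directed univalence of $\bS$ now turns~\eqref{eq:tauS} into
\[
\tau\Sp\simeq\textstyle\sum_{A:|\Sp|}\sum_{Q:\bS}\hom_\bS(Q,|A|)\simeq|\Sp|\times_\bS\bS^{\Delta^1}.
\]
Segal types are defined by an orthogonality condition, so they are closed under exponentials and homotopy pullbacks. Thus $\tau\Sp$ is Segal, and Lemma~\ref{lem:post} gives a witness for (D4).
\end{proof}

\subsection{Directed univalence}

We need one lemma on comma types, in the internal language of $\PP$.

\begin{lem}\label{lem:comma}
Let $F:C\to E$ be a map with $E$ Segal. An element $(c,e,u)$ of $\sum_{c:C}\sum_{e:E}\hom_E(e,F\,c)$ is initial whenever $c$ and $e$ are initial.
\end{lem}

\begin{proof}
An arrow from $(c,e,u)$ to $(c_1,e_1,u_1)$ consists of arrows $\gamma:\hom(c,c_1)$ and $\delta:\hom(e,e_1)$, and a square in $E$ with sides $u,F\gamma,\delta,u_1$. The types of $\gamma$ and $\delta$ are contractible.

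The square consists of a diagonal $h:\hom(e,F\,c_1)$ and two triangles, with edges $(u,F\gamma,h)$ and $(\delta,u_1,h)$. The type of $h$ is contractible because $e$ is initial. By the Segal condition, the sum over $h$ of either type of triangles is contractible. Hence both types of triangles are contractible, and so is the type of squares.
\end{proof}

\begin{prop}
The postulate \textup{(D5)} has a witness.
\end{prop}

\begin{proof}
We use Lemmas~\ref{lem:initial} and~\ref{lem:post}, and the fact that $\tau$ preserves $\hom$-types. Fix an element of $\tau\Sp$, with first component $A:|\Sp|$ and with computable elements $\pi:P\to|A|$. We must show that the computable identity is initial in $\tau(A\backslash\Sp)$.

Put
\[
C=|A\backslash\Sp|,\qquad E=P\backslash\bS.
\]
The element $(A,\id)$ is initial in $C$, by (D5) in $\T$ and Lemma~\ref{lem:initial}. The element $(P,\id)$ is initial in $E$, by (D5) in $\PP$. The type $E$ is Segal, being the total type of a covariant family over a Segal type~\cite[Section~8]{RS}. Define $F:C\to E$ by
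\[
F(B,f)=(|B|,\ \lambda a.\,f(\pi\,a)).
\]

We now unfold $\tau(A\backslash\Sp)$, using~\eqref{eq:tauS} and the formula for function types. An element consists of
\begin{itemize}
\item an element $(B,f):C$;
\item a type $Q:\bS$ with a map $q:Q\to|B|$, which make $B$ computable;
\item a map $g:P\to Q$ with an identification $q\circ g=f\circ\pi$, which make $f$ computable.
\end{itemize}
The pair $e=(Q,g)$ is an element of $E$. By~\eqref{eq:coslice} and directed univalence of $\bS$, the map $q$ together with the identification amounts to an arrow from $e$ to $F(B,f)$. Hence
\[
\tau(A\backslash\Sp)\simeq\textstyle\sum_{c:C}\sum_{e:E}\hom_E(e,F\,c).
\]
The computable identity has components $c=(A,\id)$ and $e=(P,\id)$. It is initial by Lemma~\ref{lem:comma}.
\end{proof}

\begin{thm}[Homotopy canonicity for directed univalence]\label{thm:du}
For every closed term $t:\Nat$ of $\DU$, there is a unique numeral $k$ such that $t=k$ has a closed proof. Both $k$ and such a proof can be computed from $t$. Moreover, if $A$ is a closed type and $\trunc A$ has a closed term, then so does $A$.
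\end{thm}

\begin{proof}
Every postulate has a witness, so Theorem~\ref{thm:scone} applies. The natural numbers of simplicial spaces form a constant presheaf, which gives the existence of $k$. It is unique because $\DU$ has a nontrivial model, by Proposition~\ref{prop:sspace}. The postulates are listed effectively, so a search through the derivations finds $k$ and a proof.

An effective epimorphism of presheaves is levelwise surjective on components. So if $\trunc A$ has a closed term, then $\tau A$ has a point at $[0]$. Hence $\Map(1,A)$ has a point.
\end{proof}

\section{Homotopy canonicity for synthetic algebraic geometry}

In this section the theory is $\SAG$ and $\PP$ presents Zariski sheaves. For $B=\ZZ[X_1,\dots,X_n]/(p)$, we set $DB=V(p)$. A ring homomorphism induces a polynomial map between these sets, unique up to provable equality. Each $b\in B$ thus gives a function $\hat b:DB\to R$.

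Suppose that $f_1,\dots,f_r$ generate the unit ideal of $B$. The type $D(B[1/f_i])$ is the subtype of $DB$ where $\hat f_i$ is invertible. By (Loc), these subtypes cover $DB$. Their intersections correspond to the products of the $f_i$. Lemma~\ref{lem:union} now says that $\Map(D-,W)$ satisfies descent for this cover. So the assumptions of Section~\ref{sec:nerve} hold.

\subsection{The ring}

Let $R'$ be the family of homotopy fibers of $\xi=\xi_{\ZZ[X]}:\OO\to|R|$, so that $\tau R\simeq\OO$. At a stage $B$, this map sends $b$ to $\hat b$. It is therefore a ring homomorphism, and the operations of $\OO$ give witnesses for those of $R$. By Lemma~\ref{lem:post} and Proposition~\ref{prop:zar}, we have witnesses for the statement that $R$ is a set, for the ring axioms, and for (Loc).

\begin{lem}\label{lem:affine}
Let $p$ be a list of polynomials whose coefficients are elements of $R$ in a context $\Gamma$ of $\T^*$. Suppose that its length, its degrees, and its number of variables are numerals. Then $V(p)$ is dense.
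\end{lem}

\begin{proof}
At a point $\gamma:\yon(B)\to\tau\Gamma$, the coefficients become elements $b_j$ of $\OO(B)=B$. Let $p_\gamma$ be the resulting list of polynomials over $B$, and put $B'=B[X]/(p_\gamma)$. Since $\tau$ preserves finite limits and the ring operations, $X_\gamma\simeq\yon(B')$.

Along the associated map $DB\to\Gamma$, the coefficients become the functions $\xi(b_j)=\hat b_j$. Hence $Y_\gamma\simeq DB'$. The map $X_\gamma\to NY_\gamma$ agrees with $\xi_{B'}$ on each coordinate. It is therefore $\xi_{B'}$, and Lemma~\ref{lem:dense} applies.
\end{proof}

\subsection{Duality and local choice}

\begin{prop}
The postulates \textup{(Dual)} and \textup{(Ch)} have witnesses.
\end{prop}

\begin{proof}
We represent polynomials by a degree bound and a tuple of coefficients. Each of the axioms then asserts a proposition $\trunc{\sum_{k:\Nat}\Psi(k)}$ in a context $\Gamma$ that contains its parameters and hypotheses. The number $k$ codes how many polynomials are required and bounds their degrees. By Lemma~\ref{lem:post}, it suffices to show that $\tau$ of this proposition holds over $\tau\Gamma$.

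Since $\tau$ can be computed one numeral at a time, we may assume that the numerical parameters in $\Gamma$ are numerals. For the same reason, the goal is the truncation of the coproduct of the $\tau\Psi(k)$ over numerals $k$.

For a numeral $k$, the type $\Psi(k)$ is built from the ring $R$ and the parameters by dependent sums, identity types, finite products, and products over zero sets. Indeed, the domain $\sum_{x:V(p)}\inv(f(x))$ in (Ch) is the zero set $V(p,Yf-1)$. By Lemma~\ref{lem:affine}, $\tau$ preserves all these constructions. So $\tau\Psi(k)$ is the same type formed in $\PP$, with $\OO$ for $R$ and $\tau T$ for $T$.

The hypotheses in $\Gamma$ are built from the same constructions and from truncation. So $\tau$ sends them to the hypotheses of the same axiom in $\PP$. Proposition~\ref{prop:zar} gives the conclusion.
\end{proof}

\begin{thm}[Homotopy canonicity for synthetic algebraic geometry]\label{thm:sag}
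The following hold for $\SAG$.
\begin{enumerate}
\item Every closed term of $\Nat$ is provably equal to a unique numeral. The numeral and a proof can be computed from the term.
\item Every closed term of $R$ is provably equal to an integer. More generally, for a list $p$ of integer polynomials, every closed term of $V(p)$ is provably equal to an integer solution of $p$.
\item If $A$ is a closed type and $\trunc A$ has a closed term, then there are integers $a_1,\dots,a_r$ that generate the unit ideal, and closed terms of $\inv(a_i)\to A$ for each $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Every postulate has a witness, so Theorem~\ref{thm:scone} applies. A global natural number of $\PP$ is a locally constant function on $\operatorname{Spec}\ZZ$. This space is connected, so the function is a numeral. Uniqueness and computability follow as for Theorem~\ref{thm:du}, using Proposition~\ref{prop:zar}.

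For (2), we have $\tau V(p)\simeq\yon(\ZZ[X]/(p))$, whose global elements are the integer solutions.

For (3), the sheaf $\tau A$ has sections over the members $\ZZ[1/a_i]$ of a cover. These project to points of $\Map(D(\ZZ[1/a_i]),A)$, and $D(\ZZ[1/a_i])$ is $\inv(a_i)$.
\end{proof}

The cover in (3) cannot be avoided. The theory proves $\inv(2)\vee\inv(3)$, and by (2) it proves neither disjunct.

\section{Extensions}\label{sec:ext}

The nerve and the witnesses above can be constructed in the same way for any theory that extends $\DU$ or $\SAG$. To extend the theorems, we only need witnesses for the added postulates. Those considered here hold in the standard models, so the numerals remain unique.

\subsection{Homotopy pushouts}

Postulate, for each span $B\leftarrow A\to C$ in a universe, a cocone with vertex $P$ in that universe. Postulate also that
\[
(P\to X)\longrightarrow(B\to X)\times_{(A\to X)}(C\to X)
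\]
is an equivalence for every $X$.

Given a span in $\T^*$, form the homotopy pushout of $\tau B\leftarrow\tau A\to\tau C$ in $\PP$. The postulated cocone induces a map from this pushout to $|P|$. Let $P'$ be its family of homotopy fibers, so that $\tau P$ is the pushout. The pushout cocone lies over the postulated one. Since $\tau$ and $|-|$ preserve identity types, it is a witness for the latter.

The formula for function types gives, naturally in $Y$,
\[
\tau(Y\to X)\simeq|Y\to X|\times_{(\tau Y\to|X|)}(\tau Y\to\tau X).
\]
Let $Y$ run through the square $A,B,C,P$. The types $|Y\to X|$ form a pullback square, by the postulate in $\T$. The types $\tau Y\to|X|$ and $\tau Y\to\tau X$ form pullback squares, by the choice of $\tau P$. Hence so do the types $\tau(Y\to X)$, and Lemma~\ref{lem:post} applies. Theorems~\ref{thm:du} and~\ref{thm:sag} therefore hold with these pushouts, whose computation rules are propositional.

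\subsection{Further axioms for the interval}

Two more principles are often useful in directed type theory. The first says that the map $\Nat\to(\II\to\Nat)$ giving constant functions is an equivalence. By (D3), it places $\Nat$ in $\Sp$. The second is Phoa's principle: each $f:\II\to\II$ satisfies $f\,0\le f\,1$, and the resulting map $(\II\to\II)\to D^2$ is an equivalence.

By Lemma~\ref{lem:shapes}, $\tau$ sends these statements to the same statements about $\Delta^1$. They hold there, since $\Delta^1$ is connected and $(\Delta^1)^{\Delta^1}\cong\Delta^2$. By Lemma~\ref{lem:post}, Theorem~\ref{thm:du} remains true when either principle, or both, is added.

\section*{Conclusion}

We have shown that directed univalence, and the axioms of synthetic algebraic geometry, can each be added to homotopy type theory without losing homotopy canonicity. In both cases the computability predicates live in the intended model of the theory, and the axioms are computable because they hold in that model.

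Our argument is classical, and the algorithm it gives is a proof search. It would be interesting to carry it out in the constructive models of~\cite{CHoS}, and to extend it to the modal theory of~\cite{GWB}. We leave open the problem of finding judgmental computation rules for directed univalence.

\end{document}
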